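# Heavy–Light Electromagnetic Mass Differences from QCD at Finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the part of the isospin splitting of a heavy hadron that comes from photon exchange between the heavy quark and the light quarks. This part dominates existing estimates of the $D$ and $B$ electromagnetic mass differences. Our formula is exact through $O(1/m_Q)$. It holds for any number of colors $N$, retains all intermediate states, and covers the $\Xi_Q$ baryons as well as the mesons. We show that Lorentz invariance equates the elastic isovector form factor $F$, at every momentum transfer, to a sum over P-wave states. This fixes the Cottingham subtraction function of the heavy–light Compton amplitude to be $-2e_QF(Q^2)/m_Q$. With the usual dispersion relations, the mass difference is then determined by spacelike form factors and Isgur–Wise functions alone. The resulting inelastic term replaces the spin-independent $1/m_Q$ correction found in the large-$N$ calculation of Luty and Sundrum. The light-quark self-energy part of the splitting is not evaluated.

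## 1. Introduction

Since the work of Cottingham [1], it has been hoped that dispersion relations would give the electromagnetic self-energy of a hadron in terms of scattering data. The obstacle is that one of the two forward Compton amplitudes needs a subtraction, which introduces an unknown function of the photon virtuality. For the nucleon, this function has been modeled, fixed by an assumption about Regge behavior, or computed on the lattice [2].

For a hadron containing one heavy quark, the electromagnetic mass difference has two parts. In the light–light part $\Delta M_{qq}$, both ends of the photon attach to light quarks. In the heavy–light part $\Delta M_{Qq}$, one end attaches to the heavy quark. Luty and Sundrum [3] estimated both through $O(1/m_Q)$. They avoided the subtraction problem by taking $N\to\infty$ and saturating a set of sum rules with the lightest states, and they assigned an error of 30% to these two steps. Their method does not extend to baryons. At leading order they found that $|\Delta M_{Qq}|$ is about three times $|\Delta M_{qq}|$ for $B$ mesons, and more than six times for $D$ mesons.

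Other analytic treatments also leave the $1/m_Q$ term open. Goity [4] computed the elastic terms and showed that inelastic states first enter $\Delta M_{Qq}$ at $O(1/m_Q)$, but he omitted these states and the seagull terms. Colangelo, Ladisa, Nardulli and Pham [5] took the subtraction function from a pole model with one P-wave resonance. Fits to the measured masses cannot separate the spin-independent $1/m_Q$ term from the others [6]. There are also numerical determinations from QCD sum rules [7] and, for charm, from lattice simulations [8].

In this paper we obtain $\Delta M_{Qq}$ through $O(1/m_Q)$ with neither the large-$N$ limit nor a truncation of states. The idea is that at this order the heavy quark is pointlike. A static vector potential acting on it does the same thing to the light degrees of freedom as a small boost of the whole hadron. The response is therefore fixed by Lorentz invariance, and this response is the subtraction function. To our knowledge, neither this determination nor the complete $1/m_Q$ term has been given before.

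We borrow the quantum-mechanical treatment of the heavy quark used for the small-velocity sum rules of semileptonic decay [9]. The division into Coulomb and transverse recoil terms parallels the theory of nuclear recoil in atoms [10]. The role of recoil in restoring the Thomson limit of a composite system is familiar from nuclear physics [11].

Section 2 sets up the effective theory, and section 3 derives the sum rules. Section 4 gives the mass formula and the subtraction function, and compares them with a solvable case and with earlier work. Section 5 collects the results and their limitations. Convergence is established in the appendix.

## 2. Technical Preliminaries

We use three standard properties of QCD: the heavy-quark expansion, the operator product expansion, and the mass gap at nonzero light-quark mass. One further assumption is made in subsection 4.3 and is used only there.

### 2.1. Definitions and Finiteness

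Let $H$ be a ground-state pseudoscalar meson $P$, its vector partner $P^*$, or the lightest isodoublet baryon $\Xi_Q$. The light degrees of freedom have spin $\frac12$ in the mesons and spin $0$ in the baryon. We take $m_u=m_d>0$ and write $m\equiv m_Q$. The heavy-quark charge is $e_Q$, and the hadron mass is $M$. We define

$$
\Delta M\equiv \big[M(I_3=+\tfrac12)-M(I_3=-\tfrac12)\big]^{\rm EM}=\Delta M_{qq}+\Delta M_{Qq}. \tag{2.1}
$$

Examples are $D^+-D^0$, $\bar B^0-B^-$ and $\Xi_b^0-\Xi_b^-$. The sign is opposite to that of ref. [3]. The self-energy of the heavy quark is an isoscalar and cancels. Heavy-quark loops are integrated out, and their effects on the light sector are counted in $\Delta M_{qq}$.

Only the isovector light current contributes to $\Delta M_{Qq}$. Since $e_u-e_d=1$, $\Delta M_{Qq}$ equals the shift of the $I_3=+\frac12$ state produced by photon exchange between $e_QJ_Q^\mu$ and

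$$
J^\mu=\bar u\gamma^\mu u-\bar d\gamma^\mu d .
$$

From now on $H$ denotes this state, in which $J^\mu$ has unit charge.

Let $\mathbf X$, $\boldsymbol\pi$ and $\mathbf S$ be the position, gauge-covariant momentum and spin of the heavy quark. Through $O(1/m)$,

$$
J_Q^0=\delta^3(\mathbf x-\mathbf X),\qquad
\mathbf J_Q=\frac1{2m}\{\boldsymbol\pi,\delta^3(\mathbf x-\mathbf X)\}+\frac{\kappa}{m}\nabla\times\big[\mathbf S\,\delta^3(\mathbf x-\mathbf X)\big]. \tag{2.2}
$$

The first coefficient in $\mathbf J_Q$ is exact by reparameterization invariance, while $\kappa=1+O(\alpha_s(m))$ is calculable in perturbation theory [12].

A counterterm for $\Delta M_{Qq}$ must contain $\bar QQ$ and carry isospin 1. It therefore also contains a light quark pair, has dimension at least 6, and first appears at $O(1/m^2)$. (Compare the finiteness arguments of refs. [3, 13].) There is also no seagull vertex involving both a heavy and a light charge.

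Second-order perturbation theory in Coulomb gauge thus gives

$$
\begin{aligned}
\Delta M_{Qq}=e^2e_Q\int\!\frac{d^3q}{(2\pi)^3}\bigg\{&\frac{\langle H|J_Q^0(-\mathbf q)J^0(\mathbf q)|H\rangle}{q^2}\\
&-\delta_\perp^{ik}\sum_r\frac{\langle H|J_Q^i(-\mathbf q)|r\rangle\langle r|J^k(\mathbf q)|H\rangle+(J_Q\leftrightarrow J)}{2q\,(q+E_r-M)}\bigg\}.
\end{aligned}\tag{2.3}
$$

Here $q=|\mathbf q|$, $\delta_\perp^{ik}=\delta^{ik}-\hat q^i\hat q^k$, and $J(\mathbf q)=\int d^3x\,e^{-i\mathbf q\cdot\mathbf x}J(\mathbf x)$. The hadron is at rest and its polarization is averaged over.

### 2.2. The Hamiltonian at Fixed Total Momentum

Let $\mathbf P$ be the total momentum, and let $\mathbf K=\mathbf P-\boldsymbol\pi$ be the momentum of the light degrees of freedom. The operator $\mathbf K$ commutes with both $\mathbf X$ and $\mathbf P$. If all light fields are referred to the position of the heavy quark [14], then $\mathbf K$ acts only in the Hilbert space of a static source at the origin. The QCD Hamiltonian at fixed $\mathbf P$ is

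$$
\mathcal H(\mathbf P)=m+\mathcal H_0+\frac{(\mathbf P-\mathbf K)^2}{2m}+\mathcal H_{\rm mag}+O(1/m^2), \tag{2.4}
$$

where $\mathcal H_0$ is the static Hamiltonian and $\mathcal H_{\rm mag}$ is the chromomagnetic interaction.

We label the lowest level of $\mathcal H_0$ by $0$, and the excited states by $n$. Their excitation energies $\Delta_n$ are bounded away from zero. Sums over $n$ include the continuum and run over complete multiplets. We write $O_{n0}=\langle n|O|0\rangle$, and $\langle\cdots\rangle$ denotes the average over polarizations of $H$.

Parity gives $\mathbf K_{00}=0$. First-order perturbation theory in eq. (2.4) then shows that the internal state at momentum $\mathbf P$ is

$$
|H,\mathbf P\rangle=|H,\mathbf 0\rangle+\frac1m\sum_n|n\rangle\frac{\mathbf P\cdot\mathbf K_{n0}}{\Delta_n}+O(1/m^2). \tag{2.5}
$$

All corrections independent of $\mathbf P$ are included in $|H,\mathbf 0\rangle$. We will never need their explicit form.

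The light current factorizes as $J^\mu(\mathbf q)=e^{-i\mathbf q\cdot\mathbf X}j^\mu(\mathbf q)$, where $j^\mu$ acts in the static space. It obeys

$$
[\mathcal H_0,j^0(\mathbf q)]=-\mathbf q\cdot\mathbf j(\mathbf q),\qquad [\mathbf K,j^\mu(\mathbf q)]=-\mathbf q\,j^\mu(\mathbf q). \tag{2.6}
$$

The first relation is current conservation. The second holds because $\mathbf P$ generates translations while $\boldsymbol\pi$ commutes with $J^\mu$. The appendix shows that there is no Schwinger term.

Within the lowest level, with $\mathbf s$ the light spin,

$$
j^0(\mathbf q)_{00}=F(q^2),\qquad \mathbf j(\mathbf q)_{00}=i\,\mathbf q\times\mathbf s\;G(q^2),\qquad F(0)=1. \tag{2.7}
$$

For mesons, $G$ is the isovector $P^*\to P\gamma^*$ form factor. For $\Xi_Q$ this term is absent.

## 3. The Heavy-quark Limit

As $m\to\infty$ the spatial current $\mathbf J_Q$ vanishes, and eq. (2.3) becomes

$$
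\Delta M_{Qq}=\frac{2\alpha e_Q}{\pi}\int_0^\infty dq\,F(q^2). \tag{3.1}
$$

This is the known Coulomb energy [4]. It has no inelastic or contact corrections at any $N$. We now derive the properties of the static theory that control the next order.

### 3.1. P-wave Transition Amplitudes

The central quantity is the interference between the momentum operator and the current:

$$
R_n^{ik}(\mathbf q)\equiv\frac{\big\langle K^i_{0n}\,j^k_{n0}(\mathbf q)+j^k_{0n}(\mathbf q)\,K^i_{n0}\big\rangle}{\Delta_n}
=R_n^L(q^2)\,\hat q^i\hat q^k+R_n^T(q^2)\,\delta_\perp^{ik}. \tag{3.2}
$$

By rotational invariance and parity, each of the two terms in the numerator is symmetric in $i,k$ and even in $\mathbf q$. Hermiticity then makes $R_n^{ik}$ real. Using current conservation, the longitudinal part can be written

$$
q^2R^L_n=\big\langle j^0_{0n}(\mathbf q)\;\mathbf q\cdot\mathbf K_{n0}-\mathbf q\cdot\mathbf K_{0n}\;j^0_{n0}(\mathbf q)\big\rangle . \tag{3.3}
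$$

Since $\mathbf K$ is a polar vector, only P-wave excitations contribute. These have light spin and parity $\frac12^+$ or $\frac32^+$ for mesons, and $1^-$ for $\Xi_Q$.

Both factors in eq. (3.2) are physical amplitudes. The overlap of an excited state of small velocity $\mathbf v$ with the ground state at rest is $-\mathbf v\cdot\mathbf K_{n0}/\Delta_n$. Write

$$
\mathbf K_{n0}=\Delta_n\tau_n\mathbf u_{n0},\qquad \langle u^i_{0n}u^k_{n0}\rangle=\delta^{ik}.
$$

Then $\tau_n$ is the zero-recoil Isgur–Wise function measured in semileptonic decay. For the two meson doublets it equals $\tau_{1/2}$ and $\sqrt2\,\tau_{3/2}$ in the usual normalization [9].

The Coulomb dipole and transverse electric dipole form factors of the light current are defined by

$$
\langle u^i_{0n}\,j^k_{n0}(\mathbf q)\rangle=d_n^L\,\hat q^i\hat q^k+d_n^T\,\delta_\perp^{ik}.
$$

In terms of these,

$$
R_n^{L,T}(q^2)=2\tau_n\,{\rm Re}\,d_n^{L,T}(q^2). \tag{3.4}
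$$

It is also useful to introduce the Euclidean-time correlation function

$$
c^{ik}(t,\mathbf q)\equiv\big\langle K^i(t)\,j^k(\mathbf q)+j^k(\mathbf q,t)\,K^i\big\rangle=\sum_n\Delta_nR_n^{ik}(\mathbf q)\,e^{-\Delta_nt},\qquad t>0, \tag{3.5}
$$

with components $c_L$ and $c_T$. The sums over $n$ at fixed $q$ that appear below are integrals or limits of this function, and this defines them.

### 3.2. Sum Rules

Consider the spin-averaged elastic matrix element of $j^k(\mathbf q)$ between total momenta $\mathbf p+\frac12\mathbf q$ and $\mathbf p-\frac12\mathbf q$. We compute the term linear in $\mathbf p$ at order $1/m$ in two ways.

Inserting eq. (2.5) for the initial and final states gives

$$
\frac{p^i}{m}\sum_nR_n^{ik}(\mathbf q).
$$

Alternatively, we can use Lorentz covariance. At $\mathbf p=0$ we are in the Breit frame. There the spin-averaged spatial current can only point along $\mathbf q$, so it vanishes by current conservation. A boost with velocity $\mathbf p/M$ adds $p^k/M$ times the charge density. The Wigner rotations, the change in the normalization of states, and the change in the invariant momentum transfer are all $O(1/M^2)$. The result is $p^kF(q^2)/m$.

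Equating the two expressions gives, for every $q$,

$$
\sum_nR_n^L(q^2)=\sum_nR_n^T(q^2)=F(q^2). \tag{3.6}
$$

The longitudinal relation has an independent check. Summing eq. (3.3) over $n$ gives $-\mathbf q\cdot\langle[\mathbf K,j^0]\rangle$, which equals $q^2F$ by eq. (2.6). At $q=0$ this is a sum rule of the Thomas–Reiche–Kuhn type. The transverse relation at $q\neq0$ does not follow from current conservation and requires the boost argument.

There is also a higher sum rule. The commutator $[\mathbf K,\mathcal H_0]$ is proportional to the chromoelectric force on the heavy quark. This commutes with $J^\mu$, again without a Schwinger term, so

$$
\sum_n\Delta_n^2R_n^{ik}(\mathbf q)=\big\langle\big[[K^i,\mathcal H_0],j^k(\mathbf q)\big]\big\rangle=0 . \tag{3.7}
$$

Eqs. (3.6) and (3.7) have the form of the two Weinberg sum rules [15], but they hold at each $q$ and at finite $N$. They are linear in the light current, unlike the Cabibbo–Radicati sum rule for heavy mesons [16].

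## 4. $1/m_Q$ Corrections

### 4.1. $\Delta M_{Qq}$

We begin with the Coulomb term in eq. (2.3). Since $J_Q^0(-\mathbf q)=e^{i\mathbf q\cdot\mathbf X}$, its numerator is

$$
F_{\rm rel}(q^2)=\langle H,\mathbf 0|\,j^0(\mathbf q)\,|H,\mathbf 0\rangle .
$$

This describes the distribution of charge relative to the heavy quark. The measurable quantity is instead the Breit-frame isovector charge form factor of the finite-mass hadron,

$$
F_H(q^2)=\langle H,-\tfrac12\mathbf q|\,j^0(\mathbf q)\,|H,\tfrac12\mathbf q\rangle .
$$

The corrections contained in $|H,\mathbf 0\rangle$ are common to the two. Eqs. (2.5) and (3.3) therefore give

$$
F_{\rm rel}(q^2)=F_H(q^2)-\frac{q^2}{2m}\sum_n\frac{R_n^L(q^2)}{\Delta_n}+O(1/m^2). \tag{4.1}
$$

The transverse term in eq. (2.3) is already $O(1/m)$, so it can be evaluated with static states and energies. The total momentum of every state is zero or parallel to $\mathbf q$. Hence

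$$
\mathbf J_{Q\perp}(-\mathbf q)=-\frac1m\,e^{i\mathbf q\cdot\mathbf X}\big(\mathbf K_\perp+i\kappa\,\mathbf q\times\mathbf S\big). \tag{4.2}
$$

The operator $\mathbf K$ connects the lowest level only to excited states. Using $\delta_\perp^{ik}R_n^{ik}=2R_n^T$, it contributes

$$
\frac{e^2e_Q}{m}\int\!\frac{d^3q}{(2\pi)^3}\sum_n\frac{\Delta_nR_n^T(q^2)}{q\,(q+\Delta_n)}. \tag{4.3}
$$

The operator $\mathbf S$ does not act on the light degrees of freedom, so its intermediate states all lie in the lowest level. By eq. (2.7), it contributes

$$
-\frac{e^2e_Q\kappa}{m}\int\!\frac{d^3q}{(2\pi)^3}\,\delta_\perp^{ik}\langle S^is^k\rangle\,G(q^2). \tag{4.4}
$$

Adding the three pieces and integrating over angles, we obtain our main result:

$$
\Delta M_{Qq}=\alpha e_Q\bigg\{\frac2\pi\int_0^\infty\! dq\,F_H(q^2)-\frac{4\kappa\,\langle\mathbf S\cdot\mathbf s\rangle}{3\pi m}\int_0^\infty\! dq\,q^2G(q^2)+\frac{\mathcal I}{m}\bigg\}+O(1/m^2), \tag{4.5}
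$$

$$
\mathcal I=\frac1\pi\int_0^\infty dq\sum_n\bigg[\frac{2q\,\Delta_n}{q+\Delta_n}R_n^T(q^2)-\frac{q^2}{\Delta_n}R_n^L(q^2)\bigg]. \tag{4.6}
$$

Here $\langle\mathbf S\cdot\mathbf s\rangle=-\frac34,\ \frac14,\ 0$ for $P$, $P^*$ and $\Xi_Q$. The form factor $F_H$ includes its $O(1/m)$ correction. The constant $\mathcal I$ belongs to the static theory, so it is the same for $D$, $D^*$, $B$ and $B^*$. The baryons $\Xi_c$ and $\Xi_b$ share a second value.

In terms of eq. (3.5),

$$
\mathcal I=\frac1\pi\int_0^\infty dq\int_0^\infty dt\,\Big[2q\,e^{-qt}\,c_T(t,q)-q^2\,t\,c_L(t,q)\Big]. \tag{4.7}
$$

The appendix shows that this converges absolutely. It involves neither photon fields nor individual excited states, so it is the natural form for a lattice calculation.

### 4.2. The Subtraction Function

The spin-averaged heavy–light Compton amplitude is

$$
T^{\mu\nu}=ie_Q\int d^4x\,e^{iq\cdot x}\,\langle H|\,T\big[J_Q^\mu(x)J^\nu(0)+J^\mu(x)J_Q^\nu(0)\big]|H\rangle ,
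$$

with states normalized to $(2\pi)^3\delta^3(\mathbf p-\mathbf p')$. We set $q^0=i\omega$ and $Q^2=\omega^2+q^2$, and use the standard decomposition

$$
T^{\mu\nu}=\Big(-g^{\mu\nu}-\frac{q^\mu q^\nu}{Q^2}\Big)T_1+\Big(v^\mu+\frac{q^0q^\mu}{Q^2}\Big)\Big(v^\nu+\frac{q^0q^\nu}{Q^2}\Big)T_2,\qquad v=(1,\mathbf 0).
$$

The spatial components are

$$
T^{ik}=T_1\,\delta_\perp^{ik}+\frac{\omega^2}{Q^2}\Big(T_1-\frac{q^2}{Q^2}T_2\Big)\hat q^i\hat q^k. \tag{4.8}
$$

We expand in $1/m$ at fixed $\omega\ne0$ and insert a complete set of states. A state in the lowest level has excitation energy $\delta=O(1/m)$, and its heavy-current vertex is also $O(1/m)$. Its direct and crossed terms combine into the factor $2\delta/(\delta^2+\omega^2)$, so it contributes to $T^{ik}$ only at $O(1/m^2)$.

For excited states, the heavy current reduces to $-\mathbf K/m$. This gives

$$
T^{ik}=-\frac{2e_Q}{m}\big(a_T\,\delta_\perp^{ik}+a_L\,\hat q^i\hat q^k\big),\qquad
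a_{L,T}=\sum_n\frac{\Delta_n^2\,R_n^{L,T}(q^2)}{\Delta_n^2+\omega^2}. \tag{4.9}
$$

Now let $\omega\to0$, so that $q^2\to Q^2$. The sum in eq. (4.9) becomes the one in eq. (3.6), and

$$
T_1(0,Q^2)=-\frac{2e_Q}{m}\,F(Q^2)+O(1/m^2). \tag{4.10}
$$

The order of limits means that the ground-state poles, including the $P$–$P^*$ transition, are excluded from the left-hand side. Their contribution is given explicitly by the first two terms of eq. (4.5).

Eq. (4.10) is the Thomson amplitude multiplied by the elastic form factor, and it holds for all $Q^2\ll m^2$. The Born graphs of a pole model such as that of ref. [5] contain this term. We have shown that at this order QCD adds nothing to it. In particular, apart from the $P$–$P^*$ pole, the heavy–light part of the magnetic polarizability vanishes at $O(1/m)$.

### 4.3. $\Delta M_{Qq}$ from Spacelike Data

The region $q<\Delta_n$ in eq. (4.6) involves timelike photons. With the subtraction function known, we can eliminate it.

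Elementary integrals over $\omega$, together with eq. (3.6), put eq. (4.6) in the form

$$
\mathcal I=4\pi\int\frac{d\omega\,d^3q}{(2\pi)^4}\bigg[\frac{2a_T}{Q^2}+\frac{a_L-F(q^2)}{\omega^2}\bigg]. \tag{4.11}
$$

Define functions $A$ and $B$ by

$$
a_T=F(Q^2)-\omega^2A,\qquad a_L=F(Q^2)-\omega^2\,(A+q^2B). \tag{4.12}
$$

The sum rules (3.6) guarantee that $A$ and $B$ have no pole at $\omega=0$. Comparison with eq. (4.8) gives

$$
T_1=-\frac{2e_Q}{m}\big[F(Q^2)-\omega^2A\big],\qquad
T_2=\frac{2e_Q}{m}\,Q^2\Big[\frac{F(Q^2)}{\omega^2}-A-Q^2B\Big]. \tag{4.13}
$$

The terms in eq. (4.11) that contain $F$ cancel. Indeed, integration by parts in $\omega$ turns $[F(Q^2)-F(q^2)]/\omega^2$ into $2F'(Q^2)$. Then

$$
\int d\omega\,d^3q\,\Big[\frac{2F}{Q^2}+2F'\Big]=2\pi^2\int_0^\infty dQ^2\,\frac{d}{dQ^2}\big(Q^2F\big)=0, \tag{4.14}
$$

because $Q^2F\to0$ at large $Q^2$ (see the appendix). We are left with

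$$
\mathcal I=-\frac1{2\pi}\int_0^\infty Q^3\,dQ\;\Big\langle\Big(1+\frac{2\omega^2}{Q^2}\Big)A+q^2B\Big\rangle_4 , \tag{4.15}
$$

where $\langle\cdot\rangle_4$ is the average over directions in four dimensions.

We now make the assumption common to Cottingham analyses [1, 2, 5], applied to the $O(1/m)$ amplitudes. At fixed $Q^2>0$, we assume that $T_1$ obeys a once-subtracted dispersion relation in $(q^0)^2$ and that $T_2$ obeys an unsubtracted one. By eq. (4.13), $A$ and $B$ then obey unsubtracted relations. Their residues follow from eqs. (4.9) and (4.12):

$$
A=\sum_n\frac{\tilde R_n^T}{\Delta_n^2+\omega^2},\qquad
B=\sum_n\frac{\tilde R_n^L-\tilde R_n^T}{(Q^2+\Delta_n^2)(\Delta_n^2+\omega^2)}. \tag{4.16}
$$

Here $\tilde R_n^{L,T}\equiv R_n^{L,T}(Q^2+\Delta_n^2)$ are the transition amplitudes at spacelike virtuality $Q^2$.

With $z_n=\sqrt{1+Q^2/\Delta_n^2}$, the averages we need are

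$$
\Big\langle\frac{Q^2}{\Delta_n^2+\omega^2}\Big\rangle_4=2(z_n-1),\qquad
\Big\langle\frac{\omega^2}{\Delta_n^2+\omega^2}\Big\rangle_4=\frac{z_n-1}{z_n+1}.
$$

Using also $Q^2/(Q^2+\Delta_n^2)=(z_n^2-1)/z_n^2$, we find

$$
\mathcal I=-\frac1{2\pi}\int_0^\infty Q\,dQ\sum_n\bigg[\frac{2(z_n-1)(z_n+2)}{z_n+1}\,\tilde R_n^T+\frac{(z_n-1)^2(2z_n+1)}{z_n^2}\,\big(\tilde R_n^L-\tilde R_n^T\big)\bigg]. \tag{4.17}
$$

Eqs. (4.5) and (4.17) form a Cottingham formula with no undetermined subtraction function. At fixed $Q$, the weights of highly excited states fall at least as fast as $Q^2/\Delta_n^2$.

### 4.4. A Solvable Case and Comparison with Earlier Work

We can test eq. (4.5) on a spinless nonrelativistic particle of mass $\mu\ll m$ and unit charge, bound to the heavy quark in an S-wave by a local potential. The exact Coulomb energy is $\alpha e_Q\langle1/r\rangle$.

The light particle sits at $m\mathbf r/(m+\mu)$ relative to the center of mass. The form-factor integral in eq. (4.5) therefore gives $(1+\mu/m)\langle1/r\rangle$, which is too large. In this system $\mathbf K=\mathbf p$ and $\mathbf p_{n0}=i\mu\Delta_n\mathbf r_{n0}$. Eq. (3.3) and completeness give

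$$
\sum_n\frac{R_n^L}{\Delta_n}=-\frac{2\mu}{q}\frac{dF}{dq}.
$$

After an integration by parts, the longitudinal part of $\mathcal I$ is $-\mu\langle1/r\rangle$. This removes the excess exactly.

In the transverse part, retardation is negligible ($\Delta_n\ll q$), and $\sum_n\Delta_nR_n^T=\langle\mathbf p_\perp^2e^{-i\mathbf q\cdot\mathbf r}\rangle/\mu$. Its contribution to the mass is

$$
\frac{\alpha e_Q}{m\mu}\Big\langle p^i\,\frac{\delta^{ik}+\hat r^i\hat r^k}{2r}\,p^k\Big\rangle ,
$$

which is the orbit–orbit term of the Breit Hamiltonian.

The example shows that the inelastic term is needed to get the right answer at this order. For orientation only, a constituent mass $\mu\approx0.33$ GeV would make its longitudinal part about $-20\%$ of the Coulomb energy for charm and $-7\%$ for bottom.

We now compare with refs. [3, 4]. The Coulomb and magnetic terms of eq. (4.5) have the same form as theirs. Both references have, in addition, a spin-independent term

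$$
\lambda\,\frac{\alpha e_Q}{\pi M}\int_0^\infty Q\,dQ\,F(Q^2). \tag{4.18}
$$

Eq. (4.14) shows that the correct coefficient is $\lambda=0$. Both differences can be traced through the Euclidean formula

$$
\Delta M=\frac{e^2}2\int\frac{d\omega\,d^3q}{(2\pi)^4}\,\frac{T^\mu{}_\mu}{Q^2}.
$$

Goity found $\lambda=-\frac32$ from the elastic pole, with the seagull terms left out. The subtraction function (4.10) enters $T^\mu{}_\mu$ as $-3T_1$ and supplies $+\frac32$.

The result of Luty and Sundrum is eq. (4.18) with $\lambda=+1$ and their $\rho$–$\rho'$ form factor. By eq. (4.13), the part of the trace proportional to $F$ is

$$
T^\mu{}_\mu=\frac{2e_QF(Q^2)}{M}\Big(2+\frac{Q^2}{\omega^2}\Big). \tag{4.19}
$$

Their infrared sum rule imposes the constant $4$ in place of $2$. The two-photon vertex of the meson kinetic operator does give $4$, but the one-photon vertex of the same operator adds $-2$. The excess of $2$ reproduces their term exactly. That term has magnitude $0.44$ MeV for $D$ mesons and $0.08$ MeV for $B$ mesons, and it should be replaced by $\alpha e_Q\mathcal I/m$.

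## 5. Summary and Conclusions

For the ground-state heavy mesons and the $\Xi_Q$ baryons, we have shown that

$$
\Delta M_{Qq}=\alpha e_Q\bigg\{\frac2\pi\int_0^\infty\! dq\,F_H-\frac{4\kappa\langle\mathbf S\cdot\mathbf s\rangle}{3\pi m_Q}\int_0^\infty\! dq\,q^2G+\frac{\mathcal I}{m_Q}\bigg\}+O\!\Big(\frac{\alpha\Lambda_{\rm QCD}^3}{m_Q^2}\Big), \tag{5.1}
$$

up to logarithms in the error term. The constant $\mathcal I$ is the convergent P-wave sum (4.6), or equivalently the static correlation function (4.7). Its ingredients obey the sum rules (3.6) and (3.7), and the first of these fixes the subtraction function (4.10).

These statements hold at $N=3$ with all intermediate states included. The two uncontrolled approximations of ref. [3] are therefore removed from the dominant part of the mass difference. If the usual fixed-$Q^2$ dispersion relations hold, $\mathcal I$ is also given by eq. (4.17), which uses only spacelike data.

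The argument does not determine $\Delta M_{qq}$, because it relies on one of the two currents acting on a pointlike heavy source. We also do not quote a new number for the total splitting. That would require $\Delta M_{qq}$, together with $F_H$, $G$ and $\mathcal I$ from experiment or the lattice. Dispersive information on the isovector form factors at low momentum transfer is becoming available [17]. Finally, the expansion is taken at fixed pion mass, and it may converge slowly for charm, where $M_{D^*}-M_D\approx m_\pi$.

## Appendix A. Ultraviolet Behavior of Static Correlation Functions

Let $O$ be an isoscalar operator on the world line of the heavy quark, of dimension $d$ not counting $\bar QQ$. Place the current $J^\mu$ at Euclidean separation $x=(t,\mathbf r)$ from it. As $x\to0$, the product expands in operators on the line. Each of these has isospin 1, so it contains a light quark pair and has dimension at least 3. The current also has dimension 3, so

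$$
\langle O\,J^\mu(x)\rangle=O(|x|^{-d}). \tag{A.1}
$$

Each derivative costs one more power of $|x|$. By asymptotic freedom, this counting is modified only by logarithms, which we suppress from here on.

A Schwinger term proportional to $\delta^3(\mathbf r)$ would require $d\ge3$. The operator $\boldsymbol\pi$ has $d=1$ and the chromoelectric force has $d=2$. This justifies eqs. (2.6) and (3.7).

Taking $O=1$ and Fourier transforming in $\mathbf r$ gives

$$
F=O(q^{-3}),\qquad G=O(q^{-4}). \tag{A.2}
$$

The $1/m$ corrections to $F_{\rm rel}$ and $F_H$ are time integrals of operators with $d=2$, or of $\mathbf q\cdot\boldsymbol\pi$. They are therefore $O(q^{-2})$. The first two integrals in eq. (4.5) converge, and the boundary term in eq. (4.14) vanishes.

In eq. (3.5), $\mathbf K$ acts on a hadron at rest and can be replaced by $-\boldsymbol\pi$. For $qt\lesssim1$, eq. (A.1) with $d=1$ gives a spatial Fourier transform of order $q^{-2}$. For $qt\gg1$, we first expand the current about the line, which gives $q^{-3}$. The remaining product of line operators is $O(1/t)$. These estimates apply to every component of the current.

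For the longitudinal component, eq. (3.3) expresses $c_L$ as $1/q$ times the time derivative of a correlation function of $\mathbf K$ with $j^0$. At large $q$ we thus have

$$
|c_T|\lesssim\frac{q^{-3}}{t+1/q},\qquad |c_L|\lesssim\frac{q^{-4}}{(t+1/q)^2}. \tag{A.3}
$$

At large $t$ both functions decay exponentially because of the gap, and both are finite as $q\to0$. After the $t$ integration, each term in eq. (4.7) falls as $q^{-2}$. Hence $\mathcal I$ converges absolutely.

The same bounds justify the changes in the order of integration in subsection 4.3. We have $a_{L,T}=\int_0^\infty dt\,\cos\omega t\;c_{L,T}$ and $F(q^2)=\int_0^\infty dt\,c_L$. It follows that

$$
\int\frac{d\omega}{2\pi}\frac{|a_T|}{Q^2}\le\frac1{2q}\int_0^\infty dt\,|c_T|,\qquad
\int\frac{d\omega}{2\pi}\frac{|a_L-F(q^2)|}{\omega^2}\le\frac12\int_0^\infty dt\;t\,|c_L| .
$$

Both right-hand sides are $O(q^{-4})$ and are integrable over $d^3q$. The terms in eq. (4.11) containing only $F$ are absolutely integrable by eq. (A.2).

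Finally, these estimates show that photon momenta $q\gtrsim m$ contribute to every term of eq. (4.5) only at $O(1/m^2)$. This agrees with the first counterterm having dimension 6.

## References

[1] W. N. Cottingham, *Ann. Phys.* **25**, 424 (1963).

[2] A. Walker-Loud, C. E. Carlson and G. A. Miller, *Phys. Rev. Lett.* **108**, 232301 (2012); J. Gasser, H. Leutwyler and A. Rusetsky, arXiv:2008.05806; Y. Fu *et al.*, arXiv:2411.03141; X.-H. Cao, L.-Y. Dai and F.-K. Guo, arXiv:2609.15154.

[3] M. A. Luty and R. Sundrum, *Phys. Rev.* **D52**, 1627 (1995), hep-ph/9502259.

[4] J. L. Goity, *Phys. Lett.* **B303**, 337 (1993), hep-ph/9212230.

[5] P. Colangelo, M. Ladisa, G. Nardulli and T. N. Pham, hep-ph/9709201.

[6] J. L. Rosner and M. B. Wise, *Phys. Rev.* **D47**, 343 (1993); J. L. Goity and C. P. Jayalath, *Phys. Lett.* **B650**, 22 (2007).

[7] M. Rowe and R. Zwicky, arXiv:2301.04972.

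[8] S. Borsanyi *et al.*, *Science* **347**, 1452 (2015); D. Giusti *et al.*, arXiv:1704.06561.

[9] N. Isgur and M. B. Wise, *Phys. Rev.* **D43**, 819 (1991); I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, hep-ph/9405410; N. Uraltsev, hep-ph/0010328 and hep-ph/0011124.

[10] V. M. Shabaev, physics/9705039; K. Pachucki and V. A. Yerokhin, arXiv:2208.13381.

[11] J. L. Friar, *Ann. Phys.* **95**, 170 (1975).

[12] M. Luke and A. V. Manohar, *Phys. Lett.* **B286**, 348 (1992); A. Falk, B. Grinstein and M. Luke, *Nucl. Phys.* **B357**, 185 (1991).

[13] J. C. Collins, *Nucl. Phys.* **B149**, 90 (1979).

[14] T. D. Lee, F. E. Low and D. Pines, *Phys. Rev.* **90**, 297 (1953).

[15] S. Weinberg, *Phys. Rev. Lett.* **18**, 507 (1967).

[16] C.-K. Chow and D. Pirjol, hep-ph/9512242.

[17] S. Mutke, L. A. Heuser, I. Dax, B. Kubis and S. Leupold, arXiv:2603.11154.
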